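\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem~\ref{t:dichotomy}}
\newtheorem*{introB}{Theorem~\ref{t:growth}}
\newtheorem*{introC}{Theorem~\ref{t:monodromy}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
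\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Flow}{\mathrm{Flow}}
\newcommand{\SFlow}{\mathrm{SFlow}}
\newcommand{\Croot}{\calC_{\mathrm{root}}}
\newcommand{\leads}{\rightsquigarrow}

\title{Diagonal flow detects topology of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer proved that the closed orbits of the diagonal flow through any open set generate the fundamental group of a stratum component of rooted differentials. We determine the regular covers, finite or infinite, of an arbitrary $\SL(2,\RR)$--orbit closure for which this remains true. One closed orbit in the cover is enough. It forces the lifted flow to be topologically transitive, the flow group to be the whole fundamental group, and each deck transformation to be realised by a single closed orbit of the base. In every other regular cover all points wander.

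In the transitive case the closed orbits of the cover grow at a rate strictly greater than half the entropy, and at the full entropy exactly when the deck group is amenable. As an application, every element of the plus monodromy group of a quadratic stratum component is realised by a single closed orbit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

The group $\SL(2,\RR)$ acts on each stratum of abelian or quadratic differentials, and its diagonal subgroup gives the \emph{diagonal} (or Teichm\"uller) \emph{flow}. The orbit closures of $\SL(2,\RR)$ are the \emph{linear invariant suborbifolds} \cite{EM,EMM}. Stratum components are the basic examples. The closed orbits of the flow correspond to pseudo-Anosov maps, and one would like to know how much of the fundamental group they see.

\subsection*{Flow groups}

Fix a contractible open set $U$. An orbit segment with both ends in $U$ can be closed up inside $U$. The resulting loops generate the \emph{flow group}, and those coming from closed orbits generate the \emph{strict flow group}. Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite[Section~5]{BDGGS} introduced these groups. They proved that both equal $\pi_1(\Croot)$, where $\Croot$ is the finite cover of a stratum component $\calC$ consisting of rooted differentials. Hamenst\"adt \cite{Ham} studied such loops, and their symplectic images, on linear invariant suborbifolds.

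The theorem of \cite{BDGGS} concerns a cover of finite degree. The covers attached to monodromy representations have infinite degree, and there Poincar\'e recurrence is not available.

\begin{question}\label{q:cover}
For which regular covers is the flow group equal to the fundamental group?
\end{question}

The theorem also writes a loop as a word in closed orbits and their inverses, while the flow only runs forwards.

\begin{question}\label{q:quotient}
In which quotients of the fundamental group is every element represented by a single closed orbit?
\end{question}

An evident necessary condition, in both cases, is that the cover in question contains a closed orbit (leaving aside covers with finite fundamental group). Our main result is that this is sufficient. For orbifolds, the definitions are given in Section~\ref{s:flowgroups}.

\begin{introA}
Suppose that $\calL$ is a connected finite cover of a linear invariant suborbifold. Suppose that $\widehat\calL$ is a connected regular cover of $\calL$, of finite or infinite degree. If $\widehat\calL$ has a closed orbit then \textup{(T)} holds; otherwise \textup{(W)} holds.
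\begin{itemize}
\item[(T)] The flow on $\widehat\calL$ is topologically transitive. For every $U$, the flow group and the strict flow group equal $\pi_1(\widehat\calL)$. Every element of the deck group is represented by a single closed orbit of $\calL$ through $U$.
\item[(W)] Every point of $\widehat\calL$ is wandering. The flow group of a small ball is the isotropy group of its centre, and so is trivial at manifold points.
\end{itemize}
\end{introA}

Thus a normal subgroup that contains one closed orbit is generated by closed orbits through any prescribed open set. Alternative (T) always holds when the deck group has no free subgroup of rank two (Corollary~\ref{c:closure}). Taking $\widehat\calL=\calL=\Croot$ recovers the theorem of \cite{BDGGS}. The finite-degree case needs only a Hopf argument of a standard kind; the new content lies in infinite degree.

For covers that are not regular, one closed orbit is not enough (Remark~\ref{r:cyclic}). There we show that the strict flow groups are all equal to the (non-trivial) fundamental group exactly when no point wanders (Proposition~\ref{p:hopf} and Theorem~\ref{t:flowgroup}).

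\subsection*{Growth}

Suppose that $\calN$ is a linear invariant suborbifold. Let $h$ be the complex dimension of the cone over $\calN$; this is the entropy of the flow for the natural measure. Alternative (T) has the following quantitative form.

\begin{introB}
Suppose that $\widehat\calN\to\calN$ is a regular cover with a closed orbit, and with deck group $Q$. Fix a bounded open set $U$ and an element of $Q$. Let $\mathsf P(T)$ count the closed orbits of $\calN$, based in $U$ and of period at most $T$, that represent this element. Then
\[
\liminf_{T\to\infty}\frac{\log\mathsf P(T)}{T}>\frac h2 .
\]
If $Q$ is amenable then $\frac1T\log\mathsf P(T)$ tends to $h$. Otherwise its upper limit is less than $h$.
\end{introB}

This is modelled on the cogrowth theorem of Grigorchuk and Cohen \cite{Gri,Coh}, and on its versions in negative curvature \cite{Bro,Rob,Sta,Jae,DS,CDST}. Arzhantseva--Cashen \cite{AC} and Coulon \cite{Cou} prove results of this kind which apply to the mapping class group acting on Teichm\"uller space. Those results count orbit points, and do not control the stratum or the orbit closure of an axis.

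\subsection*{Monodromy}

Over a negatively curved manifold of finite volume, every regular cover other than the universal one has transitive geodesic flow; see \cite{Ebe}. Over strata, both alternatives occur for the most natural covers. Let $S$ be the underlying closed surface.

\begin{introC}
Suppose that $\calC$ is a stratum component.
\begin{enumerate}
\item The cover defined by the monodromy on $H_1(S;\ZZ)$ satisfies \textup{(T)} if and only if $\calC$ is quadratic.
\item The cover defined by the monodromy in $\Mod(S)$ satisfies \textup{(T)} if and only if $\calC$ has a pole.
\end{enumerate}
\end{introC}

In \cite{BDGGS} the values of the plus cocycle on flow loops are shown to be Zariski dense. By (1) and Theorem~\ref{t:dichotomy}, its values on single closed orbits through $U$ already make up the entire plus monodromy group. Jeffreys \cite{Jef} had constructed homologically trivial pseudo-Anosov maps in the hyperelliptic quadratic components without poles.

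\section{Strategies}

\subsection*{The Hopf argument}
We use no coding. The norm of Avila--Gou\"ezel--Yoccoz is never expanded along stable leaves, which allows us to splice and to close orbit segments in any cover. An argument in the style of Hopf and Eberlein \cite{Ebe} then shows that a cover is transitive once its non-wandering set has interior. We apply this to the cover defined by the flow group itself.

\subsection*{U-turns}
In negative curvature, a normal subgroup is handled by joining translates of its limit points by geodesics. This fails here, since the Teichm\"uller geodesic joining two foliations usually lies outside $\calN$. Instead we use the rotation by $\pi/2$, which reverses time. A \emph{U-turn} is an orbit of the cover whose future is asymptotic to its reversed past. One closed orbit produces U-turns, and by normality an orbit can then be turned around at any point. Turning twice brings it back to where it started.

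\subsection*{Counting}
With U-turns, the inverse of a flow loop agrees in the deck group with another flow loop of about the same length. This symmetry gives the lower bounds. The upper bound combines Kesten's theorem with Athreya's recurrence estimate.

\subsection*{Pillowcases}
To find a U-turn in a monodromy cover, we present a surface in $\calC$ as a pillowcase with four slits, and deform the pillowcase.

\section{Preliminaries}

\subsection{Linear invariant suborbifolds}

Fix a stratum of area-one abelian or quadratic differentials on $S$. Its set $Z$ of singularities is non-empty, and may include marked regular points. ``Quadratic'' means that the foliations are not orientable; in that case periods and saddle connections are taken on the orientation double cover.

By \cite{EM,EMM}, an $\SL(2,\RR)$--orbit closure is the image of a properly immersed connected orbifold $\calN$, given by real linear equations in period coordinates and carrying an ergodic affine probability measure. Let $X$ be the universal orbifold cover of $\calN$; it is a manifold. Let $\Gamma=\pi_1^{\mathrm{orb}}(\calN)$ be the deck group. The universal cover $G$ of $\SL(2,\RR)$ acts on $X$, commuting with $\Gamma$. The cited results give the following.
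\begin{itemize}
\item There is a real vector space $V$ of dimension $h$ with an alternating form $\omega$. The group $\Gamma$ acts linearly on $V$, preserving $\omega$ and Lebesgue measure. The real and imaginary parts of the periods give a local diffeomorphism
\[
(x,y)\colon X\to\{(x,y)\in V\times V : \omega(x,y)=1\}
\]
which is equivariant for $\Gamma$ and $G$. Here $G$ acts on the column $(x,y)$.
\item There is an invariant measure $\mu$ on $X$, which locally is a constant times the Lebesgue measure of the cone over a set. It descends to a probability measure on $\calN$, ergodic for $\SL(2,\RR)$. By the Howe--Moore theorem it is mixing for the diagonal flow.
\end{itemize}
Let $g_t$ and $r_\theta$ be the diagonal and rotation subgroups of $G$, and put $r=r_{\pi/2}$. Thus
\[
g_t(x,y)=(e^tx,e^{-t}y),\qquad r(x,y)=(-y,x),\qquad rg_t=g_{-t}r,
\]
and $r^2$ is central.

\subsection{Flow groups}\label{s:flowgroups}

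The connected covers of $\calN$ are the quotients $X_H=H\backslash X$ for $H\le\Gamma$. For $K\subseteq X$ and $t\ge0$ we put
\[
A_t(K)=\{a\in\Gamma : g_tK\cap aK\neq\emptyset\}.
\]
An element $a$ is \emph{periodic through $K$, with period $\tau>0$,} if $g_\tau p=ap$ for some $p\in K$. We then call $p$ a periodic point.

Suppose that $U\subseteq X$ is open and non-empty. The \emph{flow group} $\Flow_H(U)$ is generated by the sets $H\cap A_t(U)$ for $t\ge0$. The \emph{strict flow group} $\SFlow_H(U)$ is generated by the elements of $H$ that are periodic through $U$. If $X_H$ is a manifold and $U$ lifts a contractible open set, these are the groups of the introduction. Working in area one loses nothing, since the flow preserves area and commutes with scaling.

\subsection{The metric}

For $p\in X$ and $v\in V\otimes\mathbb C$, the norm of Avila--Gou\"ezel--Yoccoz is
\[
\|v\|_p=\sup_\gamma\frac{|v(\gamma)|}{|x(\gamma)+iy(\gamma)|},
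\]
where $\gamma$ ranges over the saddle connections of $p$. It is continuous, and the associated length metric $d$ on $X$ is complete \cite[Section~2.2]{AGY}. The group $\Gamma$ and the rotations act by isometries, and the flow has unit speed. If $p$ and $p'$ are joined by a path of length $\ell$ then, by \cite[Proposition~5.5]{AG},
\begin{equation}\label{e:compare}
\|v\|_{p'}\le e^{\ell}\|v\|_p .
\end{equation}
Since $\Gamma$ acts properly, we have \emph{bounded overlap}: if $K$ is bounded, the number of $a\in\Gamma$ such that $aK$ meets a given set is bounded in terms of $K$ and the diameter of that set.

\subsection{Stable leaves}

The \emph{stable leaf} of $p$ is its path component in $\{x=x(p)\}$. The \emph{weak stable leaf} is the union of the images of the stable leaf under the flow. Unstable leaves are defined using $y$; the isometry $r$ exchanges the two kinds. The stable tangent vectors at $p$ are the vectors $iw$ with $\omega(x,w)=0$, and
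\begin{equation}\label{e:monotone}
\|Dg_t(iw)\|_{g_tp}=\sup_\gamma\frac{|w(\gamma)|}{|e^{2t}x(\gamma)+iy(\gamma)|}.
\end{equation}
This does not increase with $t$. So the forward flow does not lengthen stable paths, and the backward flow does not lengthen unstable paths.

Let $\chi(p,t)$ be the norm of $Dg_t$ on the stable tangent space at $p$. We call $p$ \emph{contracting} if $\chi(p,t)\to0$ as $t\to\infty$, and \emph{hyperbolic} if both $p$ and $rp$ are contracting. The next lemma is a weak form of the known non-uniform hyperbolicity of the flow \cite{For,AG}.

\begin{lemma}\label{l:contract}
The contracting points form a dense $G_\delta$ set, which contains the periodic points and is a union of weak stable leaves. If $p$ is contracting then $d(g_tp,g_tp')\to0$, uniformly for $p'$ in compact subsets of the stable leaf of $p$.
\end{lemma}

\begin{proof}
The set is a $G_\delta$ because $\chi$ is continuous in $p$ and monotone in $t$. It is flow invariant. If $p'$ is joined to $p$ by a stable path of length $\ell$, then \eqref{e:compare} gives $\chi(p',t)\le e^{2\ell}\chi(p,t)$. The statements about leaves follow.

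Now suppose that the vertical flow of $p$ is uniquely ergodic and has no saddle connection. This holds at periodic points, and on a dense set by \cite{KMS}. We show that $p$ is contracting. If not, \eqref{e:monotone} gives a stable vector $iw$, a constant $c>0$, times $t_j\to\infty$ and saddle connections $\gamma_j$ with
\[
|w(\gamma_j)|\ge c\,|e^{2t_j}x(\gamma_j)+iy(\gamma_j)|.
\]
As $|w(\gamma_j)|\le\|w\|_p|\gamma_j|$, the directions of the $\gamma_j$ tend to the vertical. Hence $|\gamma_j|\to\infty$, and $|w(\gamma_j)|/|\gamma_j|$ stays away from zero. Any limit of the normalised length measures on the $\gamma_j$ gives no mass to the singularities and is invariant under the vertical flow. So it is the area measure. Representing $w$ by a closed form vanishing near the singularities, we find that $|w(\gamma_j)|/|\gamma_j|\to|\omega(x,w)|=0$. This is a contradiction.
\end{proof}

\subsection{Splicing and closing}

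Fix $o\in X$, with periods $(x_0,y_0)$. For small $v,w\in V$ with $\omega(v,y_0)=\omega(x_0,w)=0$, let $[v,w]$ be the point near $o$ with periods
\[
\Big(x_0+v,\ \frac{y_0+w}{1+\omega(v,w)}\Big).
\]
Then $(v,w,s)\mapsto g_s[v,w]$ is a chart at $o$. In this chart $v$ records the ray through $x$, and $w$ records the ray through $y$. So $v$ labels the local weak stable leaves, and $w$ labels the local weak unstable leaves.

\begin{lemma}\label{l:splice}
Suppose that $o\in X$ and $\epsilon>0$. For all $p,p'$ sufficiently close to $o$ there is a point $p''$ such that $d(g_{-t}p'',g_{-t}p)<\epsilon$ and $d(g_tp'',g_tp')<\epsilon$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Intersect the local unstable leaf of $p$ with the local weak stable leaf of $p'$, and use \eqref{e:monotone}.
\end{proof}

For small $\delta$, let $D^u$ and $D^s$ be the closed balls of radius $\delta$ in the variables $v$ and $w$. We call $R=[D^u,D^s]$ a \emph{rectangle} at $o$.

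\begin{definition}
An element $a\in\Gamma$ is \emph{Markov} for $R$ if there are continuous maps $\alpha_a\colon D^u\to D^u$ and $\beta_a\colon D^s\to D^s$, and \emph{transit times} $\tau_a(v,w)>0$, such that for all $v$ and $w$ we have
\[
g_{\tau_a(v,w)}[\alpha_a(v),w]=a[v,\beta_a(w)].
\]
\end{definition}

The vector $x_0+\alpha_a(v)$ is a positive multiple of $a(x_0+v)$. So $\alpha_a$ is injective and is determined by $a$. A product of Markov elements is Markov, with $\alpha_{ab}=\alpha_a\alpha_b$ and $\beta_{ab}=\beta_b\beta_a$, and the transit times add. By Brouwer's theorem $\alpha_a$ and $\beta_a$ have fixed points. So a Markov element is periodic through $R$, with period one of its transit times.

The following is a form of the closing lemma; compare \cite{EMR,Ham}.

\begin{lemma}\label{l:closing}
Suppose that $o$ is hyperbolic and that $U$ is a neighbourhood of $o$. Then there are a rectangle $R\subseteq U$ at $o$, a neighbourhood $W$ of $o$, and a time $T_0$ as follows. If $t\ge T_0$ then every $a\in A_t(W)$ is Markov for $R$, with transit times in $[t-1,t+1]$.
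\end{lemma}

\begin{proof}
Implied constants depend only on $o$. Fix a small $\eta>0$. Choose $T_0>1$ so that $\chi(p,T_0)$ and $\chi(rp,T_0)$ are less than $\eta$ for all $p$ in some neighbourhood $W_0$ of $o$. Take $\delta$ much smaller than the size of $W_0\cap U$, and let $W$ be the ball of radius $\eta\delta$ about $o$.

Suppose that $g_tz=az'$ with $z,z'\in W$. For $v\in D^u$, let $z'_v$ be the point of the local unstable leaf of $z'$ with coordinate $v$. It is joined to $z'$ by an unstable path in $W_0$ of length $O(\delta)$. So $z_v=ag_{-t}z'_v$ is within $O(\eta\delta)$ of $z$. Let $\alpha_a(v)$ be the first coordinate of $z_v$; it lies in $D^u$ when $\eta$ is small. Symmetrically, for $w\in D^s$ let $z^w$ be the point of the local stable leaf of $z$ with coordinate $w$. Let $\beta_a(w)\in D^s$ be the second coordinate of $a^{-1}g_tz^w$.

The point $p=[\alpha_a(v),w]$ is joined to $z_v$ by a stable path and a flow segment, of total length $O(\delta)$. So $p'=a^{-1}g_tp$ is within $O(\delta)$ of $z'_v$, and lies in the chart. Now $x(p')$ is proportional to $x(z'_v)$, and $y(p')$ is proportional to $a^{-1}y(z^w)$. Thus $p'=g_s[v,\beta_a(w)]$ with $s=O(\delta)$.
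\end{proof}

\section{Flow groups of transitive covers}

\begin{definition}
Suppose that $H\le\Gamma$ and $p,p'\in X_H$. We write $p\leads p'$ if there are points $p_j\to p$ and times $t_j\to+\infty$ with $g_{t_j}p_j\to p'$. The point $p$ is \emph{non-wandering} if $p\leads p$. We call $H$ \emph{transitive} if $p\leads p'$ for all $p,p'\in X_H$.
\end{definition}

The relation $\leads$ is closed and flow invariant. By Lemma~\ref{l:splice}, and because $r$ reverses time, we have
\begin{equation}\label{e:rules}
p\leads p'\leads p''\ \Longrightarrow\ p\leads p'',\qquad\quad
p\leads p'\ \Longrightarrow\ r^kp'\leads r^kp\quad(k\text{ odd}).
\end{equation}
A subgroup containing a transitive subgroup is transitive.

\begin{proposition}\label{p:hopf}
Suppose that the non-wandering set of $X_H$ has non-empty interior. Then $H$ is transitive. In particular, subgroups of finite index in $\Gamma$ are transitive.
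\end{proposition}

\begin{proof}
Suppose that $O$ is a non-empty, open, flow-invariant set of non-wandering points. By Baire's theorem and Lemma~\ref{l:contract}, a dense set of $p\in O$ are hyperbolic and are recurrent in both time directions. If $p'$ lies in the stable leaf of such a $p$, then the orbit of $p'$ accumulates at $p$, so $p'\in O$. Hence the preimage of $\overline O$ in $X$ is the closure of a union of stable leaves, and so is itself such a union. Likewise it is a union of unstable leaves, and of orbits. It is therefore open. As $X$ is connected, $O$ is dense.

It follows first that all points are non-wandering. Next, given non-empty open sets $U$ and $U'$ in $X_H$, we may take $O=\bigcup_tg_tU$. So some recurrent point of $U$ has an orbit meeting $U'$. This orbit meets $U'$ at arbitrarily large times, so $H$ is transitive. The last statement follows by Poincar\'e recurrence.
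\end{proof}

\begin{theorem}\label{t:flowgroup}
Suppose that $H\le\Gamma$ is transitive and that $U\subseteq X$ is open and non-empty. Then every coset $Hb$ in $\Gamma$ contains an element that is periodic through $U$, and
\[
\SFlow_H(U)=\Flow_H(U)=H .
\]
Conversely, if $\SFlow_H(U)$ is non-trivial for every $U$ then $H$ is transitive.
\end{theorem}

\begin{proof}
Choose a hyperbolic point $o\in U$ and apply Lemma~\ref{l:closing}. Since $o\leads bo$ in $X_H$, the coset $Hb$ meets $A_t(W)$ for some $t\ge T_0$. So $Hb$ contains a Markov element, which is periodic through $U$.

Put $F=\SFlow_H(U)$. Applying the first statement to the open subsets of $U$, with $b=1$, shows that closed orbits of $X_F$ are dense in the image of $U$. By Proposition~\ref{p:hopf}, the subgroup $F$ is transitive. So for $b\in H$ the coset $Fb$ contains an element that is periodic through $U$. This element lies in $H$, hence in $F$. Thus $b\in F$.

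For the converse, the hypothesis makes closed orbits dense in $X_H$, and Proposition~\ref{p:hopf} applies.
\end{proof}

\section{U-turns and the dichotomy}

\subsection{Pairs of leaves}

Let $B$ be the set of weak stable leaves of $X$, modulo the action of $r^2$, with the quotient topology. It need not be Hausdorff. The projection $\xi\colon X\to B$ is continuous, open and $\Gamma$--equivariant. The set
\[
\calO=\{(\xi(p),\xi(rp)) : p\in X\}\subseteq B\times B
\]
records the future and past of each orbit. It is open, as one sees in the charts $(v,w,s)$.

\begin{definition}
An element $n\in\Gamma$ is a \emph{U-turn} if $(\zeta,n\zeta)\in\calO$ for some $\zeta\in B$.
\end{definition}

Two distinct directions on one flat surface give a pair in $\calO$, as follows.

\begin{lemma}\label{l:directions}
Suppose that $p\in X$ and that $\gamma\in G$ does not project to a lower triangular matrix. Then $(\xi(p),\xi(\gamma p))\in\calO$.
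\end{lemma}

\begin{proof}
Let $P\le G$ be the connected lift of the group of lower triangular matrices with positive diagonal. It preserves each weak stable leaf. By the Bruhat decomposition, $\gamma=\gamma_1r^k\gamma_2$ with $\gamma_1,\gamma_2\in P$ and $k$ odd. The point $p'=\gamma_2p$ satisfies $\xi(p')=\xi(p)$ and $\xi(rp')=\xi(\gamma p)$.
\end{proof}

\begin{lemma}\label{l:find}
Suppose that $N\le\Gamma$ and that $X_N$ has a non-wandering point. Then $N$ contains a U-turn.
\end{lemma}

\begin{proof}
There are $n_j\in N$, times $t_j\to\infty$, and points $p_j,p_j'$ tending to some $p\in X$, with $g_{t_j}p_j=n_jp'_j$. The first row of $r_{\pi/4}g_t$ is proportional to $(1,-e^{-2t})$. So $r_{\pi/4}g_{t_j}\in Pr_{\theta_j}$ with $\theta_j\to0$. Put $\zeta_j=\xi(r_{\pi/4}p'_j)$. Then
\[
n_j\zeta_j=\xi(r_{\pi/4}g_{t_j}p_j)=\xi(r_{\theta_j}p_j).
\]
Thus $(\zeta_j,n_j\zeta_j)$ tends to $(\xi(r_{\pi/4}p),\xi(p))$. By Lemma~\ref{l:directions} this pair lies in the open set $\calO$. So $n_j$ is a U-turn for large $j$.
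\end{proof}

\subsection{One U-turn suffices}

\begin{proposition}\label{p:uturn}
Suppose that $H$ is transitive and that $N$ is normal in $H$. Suppose that $N$ contains a U-turn $n$. Then $N$ is transitive.
\end{proposition}

\begin{proof}
The set of $p\in X$ with $(\xi(p),n\xi(p))\in\calO$ is open and non-empty. By Baire's theorem it contains a contracting point whose forward orbit accumulates everywhere in $X_H$. By Lemma~\ref{l:contract}, every point with the same image under $\xi$ has these two properties. So some point $p$ has them and satisfies $\xi(rp)=n\xi(p)$.

This means that $r^kp$ lies in the stable leaf of $ng_sp$, for some odd $k$ and some $s\in\RR$. Replacing $p$ by $g_{s/2}p$, we arrange that $s=0$. Thus $d(g_tr^kp,ng_tp)\to0$. Applying the isometry $n^{-1}r^{-k}$ gives
\begin{equation}\label{e:fold}
d(n^{-1}g_{-t}p,\ r^{-k}g_tp)\to0\qquad\text{as }t\to\infty .
\end{equation}

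Fix any $z\in X$. Choose $t_j\to\infty$ and $a_j\in H$ with $a_jg_{t_j}p\to z$. Put $p_j=a_jn^{-1}g_{-t_j}p$. By \eqref{e:fold} we have $p_j\to r^{-k}z$. On the other hand
\[
g_{2t_j}p_j=(a_jn^{-1}a_j^{-1})\,a_jg_{t_j}p .
\]
Since $N$ is normal in $H$, these points tend to $z$ in $X_N$. Hence $r^{-k}z\leads z$ in $X_N$, for every $z$.

The second rule in \eqref{e:rules} now gives $r^kz\leads z$ for every $z$. Replacing $z$ by $r^{-k}z$, we obtain $z\leads r^{-k}z$. By the first rule, $z\leads z$. So every point is non-wandering, and Proposition~\ref{p:hopf} applies.
\end{proof}

We can now answer Questions~\ref{q:cover} and~\ref{q:quotient}. The statement in the introduction is the case where $\calL=X_H$ has finite degree and $\widehat\calL=X_N$.

\begin{theorem}\label{t:dichotomy}
Suppose that $H\le\Gamma$ has finite index or, more generally, is transitive. Suppose that $N$ is normal in $H$. If $N$ contains a periodic element then \textup{(T)} holds; otherwise \textup{(W)} holds.
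\begin{itemize}
\item[(T)] The subgroup $N$ is transitive. For every non-empty open $U\subseteq X$ we have $\SFlow_N(U)=\Flow_N(U)=N$, and every coset $Nb$ contains an element that is periodic through $U$.
\item[(W)] Every point of $X_N$ is wandering. For every $p\in X$ and every sufficiently small ball $U$ about $p$, the group $\Flow_N(U)$ is the stabiliser of $p$ in $N$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $X_N$ has a non-wandering point, as it does when $N$ contains a periodic element. By Lemma~\ref{l:find} and Proposition~\ref{p:uturn}, the subgroup $N$ is transitive. Theorem~\ref{t:flowgroup} gives (T). In particular $N$ contains a periodic element.

So if $N$ has no periodic element then all points wander. Suppose in this case that $g_{t_j}p_j=n_jp'_j$, with $n_j\in N$, with $t_j\ge0$ and with $p_j,p'_j\to p$. The times $t_j$ are bounded. Along a subsequence they converge to some $t$, and $n_j=n$ is constant. Then $g_tp=np$, so $t=0$ and $n$ fixes $p$. This gives (W).
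\end{proof}

\begin{remark}\label{r:cyclic}
Normality cannot be dropped. Suppose that $a$ is periodic. At any periodic point of a power of $a$, the vector $x$ lies in the expanding or the contracting subspace of $a$ acting on $V$. These are proper subspaces, so $\langle a\rangle$ is not transitive.
\end{remark}

\subsection{Free groups of U-turns}

\begin{proposition}\label{p:pingpong}
Suppose that $H_1$ and $H_2$ are transitive. Then there are $a\in H_1$ and $b\in H_2$ such that every non-trivial reduced word in $a$ and $b$ is a U-turn.
\end{proposition}

\begin{proof}
Fix $z\in X$. For $0\le j\le4$, let $F_j\subseteq B$ be the image of a small closed ball about $r_{j\pi/5}z$. By Lemma~\ref{l:directions} we may assume that $F_i\times F_j\subseteq\calO$ for $i\ne j$. By Theorem~\ref{t:flowgroup} there are $a\in H_1$, a time $\tau>0$ and a point $p$ with $g_\tau p=ap$, such that $\xi(p)$ is interior to $F_1$ and $\xi(rp)$ is interior to $F_2$.

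Suppose that $j\ne2$. Since $F_j\times\{\xi(rp)\}\subseteq\calO$, the image under $\xi$ of the unstable leaf of $p$ contains $F_j$. The restriction of $\xi$ to this leaf is open, so the image of some compact subset of the leaf already contains $F_j$. By Lemma~\ref{l:contract}, applied at $rp$, the maps $a^mg_{-m\tau}$ contract this subset to $p$. Thus $a^mF_j\subseteq F_1$ for large $m$. Symmetrically, $a^{-m}F_j\subseteq F_2$ for $j\ne1$ and large $m$.

Replace $a$ by such a power. Choose $b\in H_2$ in the same way, using $F_3$ and $F_4$. A non-trivial reduced word then maps $F_0$ into some $F_j$ with $j\neq0$, and so is a U-turn.
\end{proof}

Combining this with Proposition~\ref{p:uturn} gives the following.

\begin{corollary}\label{c:closure}
Suppose that $H$ is transitive and that $N$, $N_1$, $N_2$ are normal in $H$.
\begin{enumerate}
\item If $H/N$ has no free subgroup of rank two then $N$ is transitive.
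\item If $N_1$ and $N_2$ are transitive then so are $[N_1,N_2]$ and $N_1\cap N_2$. \qed
\end{enumerate}
\end{corollary}

\section{Growth of closed orbits}

\begin{theorem}\label{t:growth}
Suppose that $N$ is normal in $\Gamma$ and contains a periodic element. Put $Q=\Gamma/N$. Fix a coset of $N$ and a bounded, non-empty, open set $U\subseteq X$. Let $\mathsf P(T)$ be the number of elements of the coset that are periodic through $U$ with period at most $T$. Then:
\begin{enumerate}
\item $\liminf\frac1T\log\mathsf P(T)>h/2$;
\item if $Q$ is amenable then $\lim\frac1T\log\mathsf P(T)=h$;
\item if $Q$ is not amenable then $\limsup\frac1T\log\mathsf P(T)<h$.
\end{enumerate}
\end{theorem}

By Corollary~\ref{c:closure}, the hypothesis on $N$ is automatic in (2). The proof occupies this section. We use Kesten's theorem \cite{Kes} in the following form. Let $\lambda$ be the regular representation of $Q$, and let $\nu$ range over the finitely supported symmetric probability measures on $Q$. Then $\nu^{*2m}(1)^{1/2m}\to\|\lambda(\nu)\|$, and $Q$ is amenable if and only if $\|\lambda(\nu)\|=1$ for all $\nu$.

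\subsection{Volume estimates}

These estimates follow the method of Margulis. For compact $K\subseteq X$, let $K^+$ be its closed $1$--neighbourhood. Suppose that $z\in K$ and $g_tz\in aK$. We call
\[
E=\{z' : d(g_sz',g_sz)\le1\text{ for }0\le s\le t\}
\]
a \emph{Bowen set} for $a\in A_t(K)$. Note that $E\subseteq K^+$ and $g_tE\subseteq aK^+$. So if we fix $t$ and choose one Bowen set for each $a$, then each point lies in a number of these sets that is bounded in terms of $K$.

\begin{lemma}\label{l:volume}
Suppose that $K$ is compact and that $W$ is bounded, open and non-empty. Then there are $c,C>0$ as follows.
\begin{enumerate}
\item Every Bowen set for an element of $A_t(K)$ has measure at least $ce^{-ht}$.
\item $|A_t(K)|\le Ce^{ht}$ for all $t\ge0$.
\item $|A_t(W)|\ge ce^{ht}$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure a small piece of an unstable leaf by the volume in $V$ of the cone over its $x$--coordinates. This volume is preserved by $\Gamma$ and is multiplied by $e^{ht}$ under $g_t$. Fix $\epsilon$ small in terms of $K$. Take the unstable disc of radius $\epsilon$ about $g_tz$, and pull it back by $g_{-t}$. The result lies within $\epsilon$ of $z$ and has volume at least a constant times $e^{-ht}$. Thicken it by $\epsilon$ in the stable and flow directions. By \eqref{e:monotone} the thickened set lies in $E$. On compact sets $\mu$ is comparable to the product measure, so (1) follows. Bounded overlap then gives (2).

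For (3) we may assume that $W$ lies in a chart. Then the cone over $W\cap g_{-t}aW$ embeds in $(e^{-t}aV_0)\times V_0$, for a fixed bounded set $V_0\subseteq V$. So $\mu(W\cap g_{-t}aW)\le Ce^{-ht}$. By mixing, the sum of these measures over $a$ is bounded below for large $t$.
\end{proof}

If $K\supseteq\overline U{}^+$, then an element that is periodic through $U$ with period $\tau$ lies in $A_{\lceil\tau\rceil}(K)$. Hence
\begin{equation}\label{e:upper}
\mathsf P(T)\le\sum_{t\in\ZZ,\ 0\le t\le T+1}|A_t(K)\cap(\text{the coset})| ,
\end{equation}
and the growth rate is always at most $h$.

\subsection{Reversing a loop}

By Theorem~\ref{t:dichotomy}, the subgroup $N$ is transitive. Fix a hyperbolic point $o\in U$, and take $R$, $W$ and $T_0$ from Lemma~\ref{l:closing}. As in the proof of Theorem~\ref{t:flowgroup}, every coset of $N$ contains a Markov element. Multiplying by it, we see that for the lower bounds it suffices to count Markov elements of $N$.

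\begin{lemma}\label{l:reverse}
There are a neighbourhood $W'\subseteq W$ of $o$, elements $n_1,n_2\in N$ and a time $t_0>0$ as follows. If $a\in A_t(W')$ then $a^*=n_1a^{-1}n_2$ lies in $A_{t+t_0}(W)$.
\end{lemma}

\begin{proof}
If $g_tp=ap'$ then $g_trp'=a^{-1}rp$. So $a$ gives an orbit segment from $rW'$ to $a^{-1}rW'$. Since $N$ is transitive, there are also segments from near $o$ to near $n_1ro$, and from near $ro$ to near $n_2o$, to any prescribed accuracy. Translates of the three segments run successively near
\[
o,\qquad n_1ro,\qquad n_1a^{-1}ro,\qquad n_1a^{-1}n_2o .
\]
Apply Lemma~\ref{l:splice} twice, at translates of $ro$. The accuracy required does not depend on $a$.
\end{proof}

Write $\mathcal A_t=A_t(W')$. For $t\ge T_0$ and $a\in\mathcal A_t$, both $a$ and $a^*$ are Markov, and their images in $Q$ are mutually inverse.

\subsection{Lower bounds}

In this subsection $C$ denotes constants of bounded overlap, independent of $t$.

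\begin{proof}[Proof of Theorem~\ref{t:growth}(2)]
Fix a large $t$. Consider the words $f=a_1b_1^*\cdots a_mb_m^*$ with $a_i,b_i\in\mathcal A_t$. They are Markov, with transit times at most $m(2t+t_0+2)$.

An element $f$ arises from at most $C^{2m}$ words. Indeed, the point $[\alpha_f(0),0]$ is determined by $f$, and at time $t$ its orbit is within distance one of $a_1R$. This leaves at most $C$ choices for $a_1$. Remove $a_1$ and repeat.

Let $\nu$ be the image in $Q$ of the uniform measure on $\mathcal A_t$, and let $\check\nu$ be its reflection. The proportion of words lying in $N$ is $(\nu*\check\nu)^{*m}(1)$. By Kesten's theorem this is $e^{-o(m)}$ for even $m$. Using Lemma~\ref{l:volume}(3), we obtain
\[
\liminf_{T\to\infty}\frac{\log\mathsf P(T)}T\ge\frac{2\log(ce^{ht}/C)}{2t+t_0+2}.
\]
Now let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}(1)]
We use the classical device of conjugating a fixed element of $N$. Fix a large integer $J$, and let $t$ range over the integers in $[J,2J)$. For $a\in\mathcal A_t$, the element $aa^*$ lies in $N$ and is Markov, with transit times within $2$ of $2t+t_0$. Put $I(a)=\alpha_{aa^*}(D^u)$.

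Suppose that $a'\in\mathcal A_{t'}$ with $J\le t'\le t$. We claim that at most $C$ elements $a\in\mathcal A_t$ have $I(a)\cap I(a')\ne\emptyset$. At time $2t'+t_0$, any two points of $[I(a'),0]$ are joined by an unstable path and a flow segment of bounded total length. Since $t\le2t'$, the set $g_t[I(a'),0]$ has bounded diameter. If $I(a)$ meets $I(a')$, this set comes within distance one of $aR$. Bounded overlap proves the claim.

So there is $c'>0$, independent of $J$, as follows. Working greedily in increasing order of $t$, we can select $\lceil c'e^{ht}\rceil$ elements from each $\mathcal A_t$ so that all of the sets $I(a)$ are disjoint. Indeed, at stage $t$ the elements already selected exclude at most $4Cc'e^{ht}$ of the $ce^{ht}$ or more candidates.

The maps $\alpha_{aa^*}$ are then injective with disjoint images. So the selected elements $aa^*$ freely generate a semigroup of Markov elements of $N$. Give the generator $aa^*$ the weight $\ell(a)=2t+t_0+2$. Then
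\[
\sum_a e^{-h\ell(a)/2}\ge Jc'e^{-h(t_0+2)/2}>1
\]
for large $J$. Hence $\sum_ae^{-\sigma\ell(a)}=1$ for some $\sigma>h/2$. By induction on $T$, the number of words of weight at most $T$ is at least a constant times $e^{\sigma T}$. Each non-empty such word is periodic through $U$ with period at most $T$.
\end{proof}

\subsection{The upper bound}

Suppose now that $Q$ is not amenable. All times are now integers. For finite $A\subseteq\Gamma$ put $\|A\|=\|\sum_{a\in A}\lambda(a)\|$. This is monotone under inclusion, subadditive and submultiplicative. It is at most $|A|$, and at least the number of elements of $A$ in any one coset of $N$.

\begin{lemma}\label{l:little}
Suppose that $K$ is compact. Then $\|A_t(K)\|=o(e^{ht})$.
\end{lemma}

\begin{proof}
Fix a Markov element $n_0\in N$, and let $v_0$ be a fixed point of $\alpha_{n_0}$. Enlarge $K$ to contain all points whose distance from $R$ is at most the largest transit time of $n_0$. The constants $c$ and $C$ below depend only on $K$.

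Fix $\eta>0$. By Kesten's theorem, applied to a high convolution power, there are $b_1,\dots,b_m\in\Gamma$, with repetitions allowed, such that $\|\sum_i\lambda(b_i)\|\le\eta m$. Only their cosets matter, so we may take them to be Markov. The orbit of $[\alpha_{b_i}(v_0),0]$ visits $b_iR$, $b_in_0R$, $b_in_0^2R,\dots$ in turn. So, multiplying each $b_i$ by a power of $n_0$, we may assume that all $b_i$ lie in $A_\tau(K)$ for one $\tau\ge1$.

Let $E_i$ be a Bowen set for $b_i$. The function $\phi=\sum_i\sum_{a\in\Gamma}\mathbf 1_{aE_i}$ descends to $\calN$, where its integral is at least $cme^{-h\tau}$. By the ergodic theorem for the time-one map,
\begin{equation}\label{e:visits}
\sum_{s=0}^{t-\tau}\phi(g_sz)\ge\tfrac12cme^{-h\tau}t
\end{equation}
for all $z\in K^+$ outside a set whose measure tends to zero with $1/t$. Choose a Bowen set for each $a\in A_t(K)$. Let $\mathcal G_t$ consist of those $a$ whose Bowen set contains a point $z$ satisfying \eqref{e:visits}. By Lemma~\ref{l:volume}(1) and bounded overlap, $|A_t(K)-\mathcal G_t|=o(e^{ht})$.

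Take $a\in\mathcal G_t$ and such a point $z$. Each triple $(s,a',i)$ with $g_sz\in a'E_i$ and $s\le t-\tau$ gives a factorisation $a=a'b_ia''$, where $a'\in A_s(K^+)$ and $a''\in A_{t-s-\tau}(K^+)$. Identify a finite set with the sum of its elements in the group ring. Then, coefficient by coefficient,
\[
\tfrac12cme^{-h\tau}t\cdot\mathcal G_t\ \le\ \sum_{s=0}^{t-\tau}A_s(K^+)\Big(\sum_ib_i\Big)A_{t-s-\tau}(K^+).
\]
By Lemma~\ref{l:volume}(2), the right side has norm at most $tC^2e^{h(t-\tau)}\eta m$. So $\|\mathcal G_t\|\le(2C^2/c)\,\eta e^{ht}$. As $\eta$ was arbitrary, the lemma follows.
\end{proof}

To make this decay exponential we control excursions out of a compact set, as is done for strongly positively recurrent actions in \cite{CDST}. Athreya \cite[Theorem~2.1]{Ath} gives a compact subset $K_0$ of the stratum and a constant $\kappa>0$ as follows. For each $q$, the set of angles $\theta$ for which $g_sr_\theta q$ avoids $K_0$ for all real $s\in[0,t]$ has measure at most $C(q)e^{-\kappa t}$. Here $C(q)$ is bounded on compact sets. (Poles, marked points and low genus are reduced to his setting by passing to a cover branched over $Z$.) Since $\mu$ is rotation invariant, the points of any compact subset of $X$ that avoid the preimage of $K_0$ up to time $t$ have measure $O(e^{-\kappa t})$.

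\begin{proof}[Proof of Theorem~\ref{t:growth}(3)]
Choose a compact set $K\supseteq\overline U{}^+$ such that $\Gamma K$ contains the $3$--neighbourhood of the preimage of $K_0$. Let $\mathcal E_t$ consist of those $a$ for which some $z\in K$ has $g_tz\in aK$, and $g_sz\notin\Gamma K$ for all integers $0<s<t$. When $t\ge2$, the Bowen set of such a $z$ avoids the preimage of $K_0$ up to time $t$. By Lemma~\ref{l:volume}(1) and bounded overlap,
\[
|\mathcal E_t|\le Ce^{(h-\kappa)t}.
\]

Fix $L\ge1$. For $k\ge0$, let $\mathcal B_k$ consist of those $a$ for which some $z\in K$ has $g_{L+k}z\in aK$, and $g_sz\notin\Gamma K$ for all integers $L\le s<L+k$. Cutting at the last visit to $\Gamma K$ before time $L$, we find that $\mathcal B_k\subseteq\bigcup_{j<L}A_j(K)\,\mathcal E_{L+k-j}$. Hence $|\mathcal B_k|\le C'e^{h(L+k)}e^{-\kappa k}$, with $C'$ independent of $L$. Also $\mathcal B_k\subseteq A_{L+k}(K)$. By Lemma~\ref{l:little} and dominated convergence,
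\[
\sum_{k\ge0}\|\mathcal B_k\|\,e^{-h(L+k)}e^{\kappa k/2}\to0\qquad\text{as }L\to\infty .
\]
So we may fix $L$, and then a small $\epsilon>0$, such that $\sum_k\|\mathcal B_k\|e^{-(h-\epsilon)(L+k)}\le1$.

For $t\ge L$, cut at the first visit to $\Gamma K$ at an integer time at least $L$. This gives
\[
A_t(K)\subseteq\bigcup_{k\le t-L}\mathcal B_k\,A_{t-L-k}(K).
\]
By induction, $\|A_t(K)\|=O(e^{(h-\epsilon)t})$. Now apply \eqref{e:upper}.
\end{proof}

\section{Monodromy covers of strata}

We now take $\calN$ to be a stratum component $\calC$. Monodromy gives homomorphisms
\[
\Gamma\to\Mod(S,Z)\to\Mod(S)\to\operatorname{Aut}(H_1(S;\ZZ)).
\]
For quadratic $\calC$, the action on $H_1(S;\ZZ)$ is the plus monodromy of \cite{BDGGS}.

\begin{theorem}\label{t:monodromy}
Suppose that $\calC$ is a stratum component.
\begin{enumerate}
\item The kernel of the action of $\Gamma$ on $H_1(S;\ZZ)$ is transitive if and only if $\calC$ is quadratic.
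\item The kernel of $\Gamma\to\Mod(S)$ is transitive if and only if $\calC$ has a pole. In that case the following smaller subgroup is also transitive: the elements that fix $Z$ pointwise and are trivial in $\Mod(S,Z-\{z\})$ for every pole $z$.
\end{enumerate}
\end{theorem}

\subsection{Slit pillowcases}

Suppose that $\calC$ is quadratic. By \cite{Zor}, it contains a surface $q$ whose horizontal foliation consists of a single cylinder. We move any marked regular points onto the boundary of the cylinder. The two boundary circles are divided into segments, which are glued in pairs. Since $q$ is quadratic, some pair lies on a single circle. The circles have equal length, so both circles contain such a pair. Choose one pair on each circle. If $z$ is a given pole, then the two segments at $z$ are adjacent and form such a pair, and we may choose it.

The gluing of a chosen pair extends to a reflection of its circle. Folding both circles by these reflections gives a \emph{pillowcase}: a flat sphere with four poles. The segments that were not chosen fold onto four disjoint horizontal slits, one issuing from each pole, of lengths $\ell_1,\dots,\ell_4\ge0$. We recover $q$ by opening the slits and regluing their sides in a certain pattern. A pole $z$ as above corresponds to a slit of length zero.

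Now suppose that $M\in\SL(2,\RR)$ and $s\in\RR^2-\{0\}$. Form the pillowcase $\RR^2/(2M\ZZ^2\rtimes\{\pm1\})$, whose poles are labelled by $\ZZ^2/2\ZZ^2$. Cut a slit with holonomy $\pm\ell_is$ from the $i$-th pole, and reglue in the same pattern. This is possible when the slits are embedded and disjoint, and so for all small $s$. After a fixed rescaling it gives a connected family of area-one surfaces $\Phi(M,s)$ containing $q$, and so lying in $\calC$. The periods are linear in $(M,s)$. Moreover
\[
\Phi(\gamma M,\gamma s)=\gamma\,\Phi(M,s)\quad\text{for }\gamma\in\SL(2,\RR),
\]
and $\Phi(M\gamma,s)=\Phi(M,s)$ for $\gamma$ in the principal congruence subgroup of level two.

Let $\Delta\le G$ be the preimage of that subgroup. We lift $\Phi$ to a map into $X$, with $M\in G$ and with $s$ in the universal cover of $\RR^2-\{0\}$. The lift is $G$--equivariant, and there is a homomorphism $\iota\colon\Delta\to\Gamma$ with
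\[
\Phi(M\gamma^{-1},s)=\iota(\gamma)\,\Phi(M,s).
\]
A small neighbourhood of the reglued slits is the same, up to similarity, throughout the family. Its complement is a four-holed sphere $Y\subseteq S$. So the monodromy of $\iota(\Delta)$ is supported in $Y$ and fixes $\partial Y$ pointwise.

\begin{lemma}\label{l:pillow}
The group $\iota([\Delta,\Delta])$ contains a U-turn.
\end{lemma}

\begin{proof}
Lift $u=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and $u_1=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ to $\Delta$ along their one-parameter subgroups. Put $u'=u_1uu_1^{-1}$ and $\gamma=u(u')^{-1}\in[\Delta,\Delta]$. The matrix of $\gamma$ is not lower triangular. Let $s$ lift a small multiple of the vector $(2,1)$. The one-parameter subgroup through $u'$ fixes $s$, so $\gamma s=us$.

Put $p=\Phi(1,s)$ and $n=\iota(\gamma^{-1})$. The path $\sigma\mapsto\Phi(\gamma,u^\sigma s)$, for $0\le\sigma\le1$, runs from $np$ to $\gamma p$. Along it the first coordinate of $u^\sigma s$ is constant, and hence so are the real parts of all periods. Thus $n\xi(p)=\xi(\gamma p)$. By Lemma~\ref{l:directions}, the element $n$ is a U-turn.
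\end{proof}

\subsection{The kernels}

\begin{proof}[Proof of Theorem~\ref{t:monodromy}]
If $\calC$ is abelian, then a periodic element has an eigenvalue greater than one on $H^1(S;\RR)$. If $\calC$ has no pole, then a periodic element is a pseudo-Anosov or Anosov map of the closed surface, and so is non-trivial in $\Mod(S)$. This proves the ``only if'' statements.

Suppose that $\calC$ is quadratic. The mapping class group of $Y$ is generated by Dehn twists. As $Y$ is planar, any two curves in $Y$ have algebraic intersection zero, so these twists act on $H_1(S;\ZZ)$ by commuting transvections. Hence the U-turn of Lemma~\ref{l:pillow} acts trivially on homology. Proposition~\ref{p:uturn} gives (1).

Suppose that $z$ is a pole, and build the pillowcase using $z$. Let $H\le\Gamma$ be the finite-index subgroup fixing $Z$ pointwise, and let $N_z$ be the kernel of $H\to\Mod(S,Z-\{z\})$. Forgetting $z$ fills in one hole of $Y$. The result is a pair of pants, whose mapping class group is abelian. So the U-turn of Lemma~\ref{l:pillow} lies in $N_z$, and $N_z$ is transitive by Proposition~\ref{p:uturn}. By Corollary~\ref{c:closure}, the intersection of the $N_z$ over all poles is transitive. It is contained in the kernel of $\Gamma\to\Mod(S)$.
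\end{proof}

By Corollary~\ref{c:closure}, these kernels remain transitive when intersected with a subgroup of finite index, such as $\pi_1(\Croot)$. Theorem~\ref{t:dichotomy} now gives the following.

\begin{corollary}
Suppose that $\calC$ is a quadratic component and that $U\subseteq\Croot$ is open, non-empty and contractible. Then every element of the plus monodromy group of $\Croot$ is the monodromy of a single closed orbit through $U$. If $\calC$ has a pole, the same holds for the monodromy group in $\Mod(S)$. \qed
\end{corollary}

\end{document}
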